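# The discretised ABC sum-product theorem via Schnirelmann's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Orponen's discretised $ABC$ sum-product theorem, with its weak non-concentration hypothesis and its conclusion for all dense subsets of $A\times B$. The proof uses pigeonholing, Cauchy–Schwarz, the Fejér kernel and the exponential series. The threshold $\gamma>(\alpha-\beta)/(1-\beta)$ appears as Schnirelmann's bound $\beta+\gamma-\beta\gamma$ for the sum of two sets of scales. Replacing Schnirelmann's argument by Mann's theorem and the arithmetic removal lemma also gives the sharp $ABC$ theorem of Orponen and Shmerkin.

## 1. Introduction

Write $\pi_c(x,y)=x+cy$, and let $|S|_\delta$ be the least number of intervals of length $\delta$ needed to cover $S$.

**Theorem 1** (Orponen [O2, Theorem 1.1]). *Let $0<\beta\le\alpha<1$, $\kappa>0$ and $\frac{\alpha-\beta}{1-\beta}<\gamma\le1$. There are $\epsilon_0,\epsilon,\delta_0\in(0,\frac12]$, depending only on $\alpha,\beta,\gamma,\kappa$, such that the following holds for $0<\delta\le\delta_0$.*

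*Let $A,B\subset\delta\mathbb Z\cap[0,1]$ satisfy $|A|\le\delta^{-\alpha}$ and $|B|\ge\delta^{-\beta}$. Let $\nu$ be a Borel probability measure supported in an interval of length $1$. Assume that*
$$|B\cap B(x,r)|\le r^\kappa|B|,\qquad \nu(B(x,r))\le r^\gamma\qquad(x\in\mathbb R,\ \delta\le r\le\delta^{\epsilon_0}).$$
*Then there is $c\in\operatorname{spt}\nu$ such that*
$$|\pi_c(G)|_\delta\ge\delta^{-\epsilon}|A|\quad\text{for every }G\subset A\times B\text{ with }|G|\ge\delta^\epsilon|A||B|.$$

In [O2], $\delta$ is dyadic and $\operatorname{spt}\nu\subset[\frac12,1]$. We need neither restriction.

### Previous results

The case $\alpha=\beta$ goes back to Bourgain [Bo]. O'Regan, Shmerkin and Wang [ORSW] gave a simple proof of Bourgain's theorem, using the Plünnecke–Ruzsa inequality, the Balog–Szemerédi–Gowers theorem and the projection theorems of Marstrand and Kaufman. Their result does not cover sets $B$ much smaller than $A$.

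Orponen proved Theorem 1 for $G=A\times B$ in [O1], using Shmerkin's inverse theorem [Sh] and a multiscale entropy argument. In [O2], later incorporated into [O1], he passed to general $G$ through three further reductions. These use Plünnecke–Ruzsa and the asymmetric Balog–Szemerédi–Gowers theorem.

Orponen and Shmerkin [OS, Theorem 1.7] reached the sharp threshold $\gamma>\alpha-\beta$ under the stronger non-concentration hypothesis $\kappa=\beta$. Their proof depends on a radial projection theorem, which depends on an improved Furstenberg set estimate, which in turn depends on Bourgain's theorem. They report that Eberhard and Varjú also resolved the sharp problem, using entropy and additive combinatorics. I have not seen that argument and cannot compare with it.

### What is new

Sections 2–5 prove Theorem 1 from scratch, using none of the results just listed. General sets $G$ need no separate treatment, because they are removed by one application of Cauchy–Schwarz. The exponents $\epsilon_0$ and $\epsilon$ are explicit; see (7).

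The idea is as follows. If the theorem fails, then $e^{2\pi\mathrm i Rxyz}$, with $R=1/(2\delta)$, shows little cancellation for $x\in B$, $y\in\operatorname{spt}\nu$ and $z$ in the rescaled spectrum of $A$. We restrict each variable to a binary Cantor set. Among the $n$ scales between $1$ and $\delta$, these Cantor sets branch on sets $I,J,K$ of densities about $\beta$, $\gamma$ and $1-\alpha$. Multiplying numbers adds their scales, and we show that cancellation occurs as soon as $i+j+k\approx n$ has many solutions in $I\times J\times K$. Schnirelmann's argument supplies these solutions when
$$(\beta+\gamma-\beta\gamma)+(1-\alpha)>1.$$
This is exactly the hypothesis on $\gamma$.

Section 6, which is not needed for Theorem 1, changes one lemma and obtains the following.

**Theorem 2.** *If $0<\kappa\le\beta$, then Theorem 1 holds in the larger range $(1-\kappa)\frac{\alpha-\beta}{1-\beta}<\gamma\le1$.*

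For $\kappa=\beta$ this is the sharp theorem of [OS].

### Sources of ideas

Lemma 1 is a crude form of the standard uniformisation of trees, as in [Bo, Sh]. Lemma 2 is a binary version of the Dolgopyat-type argument of Dyatlov and Jin [DJ]. Lemma 4 combines Schnirelmann's argument [Sc] with the rising sun (or Pliss) lemma, and its blocks resemble the grouping of scales in [Bo, O1]. I recall Schnirelmann densities of sets of scales also being used in the $p$-adic work [SG]. In [OdSS], exponential sum bounds are deduced from sum-product estimates; we argue in the opposite direction.

### Notation

Put $e(t)=e^{2\pi\mathrm it}$ and $[n]=\{1,\dots,n\}$. For $I\subset\mathbb Z$ put $I(s)=|I\cap[1,s]|$, where $s$ is always an integer. The symbol $\mathbb E$ denotes an average over a finite set. For a measure $\mu$ put
$$\widehat\mu(t)=\int e(tx)\,d\mu(x),\qquad \mu^*(r)=\sup_x\mu([x,x+r]).$$

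## 2. Finding trees

Fix integers $M\ge2$ and $n\ge1$. For $I\subset[n]$, an **$I$-tree** is a set $\{x_\omega:\omega\in\{0,1\}^I\}\subset\mathbb R$ such that
$$M^{-i}\le|x_\omega-x_{\omega'}|\le M^{1-i}$$
whenever $i$ is the least index with $\omega_i\ne\omega'_i$. An $\emptyset$-tree is a single point. If $I'\subset I$, then fixing the coordinates outside $I'$ partitions an $I$-tree into $I'$-trees.

**Lemma 1.** *Let $\mu$ be a Borel probability measure on an interval of length $1$. Let $f$ be a real Borel function with $|f|\le1$ and $\int f\,d\mu\ge2\theta$, where $\theta\ge2^{-n}$. Then there are $I\subset[n]$ and an $I$-tree on which $f\ge\theta$, such that*
$$M^{I(s)}\mu^*(M^{-s})\ge8^{-n}\qquad(0\le s\le n).\tag{1}$$

*Proof.* Translate the interval to $[0,1]$ and expand its points in base $M$, writing $1$ with all digits equal to $M-1$. The set $\{f\ge\theta\}$ has measure at least $\theta\ge 2^{-n}$. Pass to a subset of measure at least $4^{-n}$ on which each of the first $n$ digits has constant parity.

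For $i=n,n-1,\dots,1$ in turn, group the remaining points by their first $i-1$ digits. Say that a group *splits* if its points do not all have the same $i$-th digit. Keep either all the groups that split or all those that do not, whichever have greater total measure. In the first case put $i$ into $I$. Later steps keep or delete each of these groups as a whole.

The final set has measure at least $8^{-n}$. In it, a prefix of length $i-1$ has at least two continuations if $i\in I$, and exactly one otherwise. Hence there are at most $M^{I(s)}$ prefixes of length $s$, which gives (1).

Now choose two continuations of each prefix at the levels in $I$, and one point for each resulting prefix of length $n$. Different digits at the same level differ by at least $2$, so these points form an $I$-tree. ∎

## 3. Exponential sums over trees

Put $\rho=1-\frac15M^{-12}$. Two trees produce cancellation whenever they branch at dual scales.

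**Lemma 2.** *Let $X$ be an $I$-tree and $Z$ a $K$-tree. Let $q\in\mathbb Z$ and $T\in\mathbb R$ satisfy $M^{q-6}\le2|T|\le M^{q-2}$. Then*
$$\mathbb E_{z\in Z}\big|\mathbb E_{x\in X}\,e(Txz)\big|^2\le\rho^{|I\cap(q-K)|/10}.$$

*Proof.* Choose $I'\subset I\cap(q-K)$ in a single residue class modulo $20$, with $|I'|\ge|I\cap(q-K)|/20$. Partition $X$ into $I'$-trees and $Z$ into $(q-I')$-trees. Write $\|g\|_Z=(\mathbb E_{z\in Z}|g(z)|^2)^{1/2}$. By convexity, it suffices to prove the following.

*Claim.* Suppose that $I$ is $20$-separated, $X$ is an $I$-tree and $Z$ is a $(q-I)$-tree. For $u:X\to\mathbb C$, the function $g(z)=\mathbb E_{x\in X}u(x)e(Txz)$ satisfies $\|g\|_Z\le\rho^{|I|}\max|u|$.

We use induction on $m=|I|$, the case $m=0$ being trivial. Normalise $\max|u|=1$ and let $i=\min I$.

The coordinate $i$ splits $X$ into two $(I\setminus\{i\})$-trees $X_0,X_1$, each of diameter at most $M^{-i-19}$. For $a\in\{0,1\}$, pick $x_a\in X_a$ and put $g_a(z)=\mathbb E_{x\in X_a}u(x)e(Txz)$. Thus $g=\frac12(g_0+g_1)$.

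Let $Z'\subset Z$ be the subtree on which the coordinate $q-i$ is $0$. Changing that coordinate pairs each $z\in Z'$ with a point $z+d_z\in Z\setminus Z'$, where $M^{i-q}\le|d_z|\le M^{1+i-q}$. Put $\phi_z=T(x_1-x_0)d_z$. Then
$$\tfrac12M^{-6}\le|\phi_z|\le\tfrac12,\qquad |T(x-x_a)d_z|\le\tfrac12M^{-20}\quad(x\in X_a,\ z\in Z').\tag{2}$$

Expanding $e(T(x-x_a)d_z)$ in a power series gives
$$g_a(z+d_z)=e(Tx_ad_z)\big(g_a(z)+r_a(z)\big),$$
where
$$r_a(z)=\sum_{\ell\ge1}\frac{(2\pi\mathrm iTd_z)^\ell}{\ell!}\,\mathbb E_{x\in X_a}(x-x_a)^\ell u(x)e(Txz).$$
Apply the induction hypothesis to $X_a$, $Z'$ and each function $(x-x_a)^\ell u(x)$, $\ell\ge0$. Using (2), we get
$$\|g_a\|_{Z'}\le\rho^{m-1},\qquad\|r_a\|_{Z'}\le\big(\exp(\pi M^{-20})-1\big)\rho^{m-1}\le4M^{-20}\rho^{m-1}.$$

Without the terms $r_a$, the values of $2|g|$ at $z$ and $z+d_z$ would be $|g_0+g_1|$ and $|g_0+e(\phi_z)g_1|$, where $g_a=g_a(z)$. These cannot both be large. Indeed, expanding the squares and using (2),
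$$\begin{aligned}|g_0+g_1|^2+|g_0+e(\phi_z)g_1|^2&\le\big(2+|1+e(\phi_z)|\big)\big(|g_0|^2+|g_1|^2\big)\\&\le4\cos^2\!\big(\tfrac\pi4M^{-6}\big)\big(|g_0|^2+|g_1|^2\big).\end{aligned}$$
Divide by $8$, average over $Z'$, and restore the terms $r_a$ by the triangle inequality. This yields
$$\|g\|_Z\le\big(\cos(\tfrac\pi4M^{-6})+4M^{-20}\big)\rho^{m-1}\le\big(1-\tfrac14M^{-12}+\tfrac1{64}M^{-12}\big)\rho^{m-1}\le\rho^m.\qquad∎$$

**Lemma 3.** *Let $X,Y,Z$ be an $I$-tree, a $J$-tree and a $K$-tree, and let $M^n\le2R\le M^{n+1}$. Let $\zeta>0$ and $h\in\{0,1,2\}$. Suppose that $i+j+k=n+4+h$ has at least $2\zeta n^2$ solutions in $I\times J\times K$. Then*
$$\Big(\mathbb E_{y\in Y,\,z\in Z}\big|\mathbb E_{x\in X}\,e(Rxyz)\big|\Big)^4\le2\rho^{\zeta n/10}.$$

*Proof.* Put
$$\Phi(t)=\mathbb E_z\big|\mathbb E_x\,e(Rtxz)\big|^2=\mathbb E_{x,x',z}\,e\big(Rt(x-x')z\big).$$
By Cauchy–Schwarz, the quantity to be bounded is at most $(\mathbb E_{y\in Y}\Phi(y))^2$.

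Let $J'$ be the set of $j\in J$ that occur in at least $\zeta n$ solutions. No $j$ occurs in more than $n$ solutions, so $|J'|\ge\zeta n$. Since $Y$ is partitioned into $J'$-trees, it suffices to bound $(\mathbb E_{y\in Y'}\Phi(y))^2$ for a $J'$-tree $Y'$. By Cauchy–Schwarz in $(x,x',z)$,
$$\big(\mathbb E_{y\in Y'}\Phi(y)\big)^2\le\mathbb E_{y,y'\in Y'}\Phi(y-y').$$

The diagonal contributes $2^{-|J'|}\le\rho^{\zeta n/10}$. If $y\ne y'$, then $T=R(y-y')$ satisfies $M^{n-j}\le2|T|\le M^{n+2-j}$ for some $j\in J'$. Lemma 2 with $q=n+4+h-j$ then gives $\Phi(y-y')\le\rho^{\zeta n/10}$. ∎

## 4. A counting version of Schnirelmann's inequality

In this section, intervals are intervals of integers. The *density* of $I$ in an interval $Q$ is $|I\cap Q|/|Q|$.

**Lemma 4.** *Let $\sigma,\tau\in(0,1)$ and $I,J,F\subset[n]$. Assume that*
$$I(s)\ge\tau s,\qquad J(s)\ge(\sigma+\tau)s\qquad(\tau n\le s\le n),\tag{3}$$
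$$|F|\ge(1-\sigma)(n-|I|)+4\tau n.\tag{4}$$
*Then for some $h\in\{0,1\}$, at least $\frac12\tau^5n^2$ pairs $(i,j)\in I\times J$ satisfy $i+j-h\in F$.*

*Proof.* Put $\widetilde J=J\cup(J-1)$. Call $(i,j)\in I\times\widetilde J$ a *hit* if $i+j\in F$. It suffices to find $\tau^5n^2$ hits.

*Starting points for $J$.* For each integer $0\le v<\tau^2n$, let $p_v$ be the largest $s\in[0,n]$ with $J(s)-\sigma s\le v$. By (3), $p_v<\tau n$. The $p_v$ are distinct, because $J(s)-\sigma s$ increases by at most $1$ at each step. So they form a set $P$ with $|P|\ge\tau^2n$.

For $p\in P$, maximality gives $J(p+s)-J(p)>\sigma s$ for $1\le s\le n-p$. In particular $p+1\in J$, so $p\in\widetilde J$. Therefore
$$|\widetilde J\cap[p,p+s]|\ge1+\sigma s\qquad(p\in P,\ 0\le s\le n-p).\tag{5}$$

*Blocks for $I$.* Start with $b=n-\lfloor\tau n\rfloor$. While $b\ge\tau n$, take the largest $a\in[1,b]$ such that $I$ has density at least $\tau$ in $[a,b]$. It exists by (3). Call $[a,b]$ a *block*, and repeat with $a-1$ in place of $b$.

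The blocks are disjoint and have total size at least $n-2\tau n$. Their translates by any $p\in P$ lie in $[n]$. In every proper final segment of a block $Q$, the density of $I$ is less than $\tau$. Hence it is at least $\tau$ in every initial segment of $Q$, and
$$|I\cap Q|\le1+\tau|Q|.\tag{6}$$

*Counting hits.* Fix $p\in P$ and a block $Q=[a,b]$. At least $\tau^2|Q|$ elements $i\in I\cap Q$ satisfy $i\le a+\tau|Q|$. For each such $i$, consider the sums $i+j$ with $j\in\widetilde J\cap[p,p+b-i]$. They lie in $p+Q$. By (5) and (6), the number of elements of $p+Q$ that they miss is at most
$$|Q|-1-\sigma(b-i)\le(1-\sigma)(|Q|-1)+\sigma\tau|Q|\le(1-\sigma)|Q\setminus I|+\tau|Q|.$$
So there are at least $\tau^2|Q|\,D(p,Q)$ hits with $i\in Q$ and $p\le j<p+|Q|$, where
$$D(p,Q)=|F\cap(p+Q)|-(1-\sigma)|Q\setminus I|-\tau|Q|.$$

Now sum over $p\in P$. Each hit is counted at most $|Q|$ times, so at least $\tau^2\sum_pD(p,Q)$ hits have $i\in Q$. For each $p$, (4) gives
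$$\sum_QD(p,Q)\ge(|F|-2\tau n)-(1-\sigma)(n-|I|)-\tau n\ge\tau n.$$
The total number of hits is therefore at least $\tau^2\cdot|P|\cdot\tau n\ge\tau^5n^2$. ∎

## 5. Proof of Theorem 1

Let $\Delta=(1-\alpha)-(1-\beta)(1-\gamma)$. The hypotheses give $0<\Delta\le\gamma$. Put $\tau=\frac18\min\{\kappa,\Delta\}$ and $\zeta=\tau^5/4$, and set
$$M=\big\lceil8^{1/\tau^2}\big\rceil,\qquad\epsilon_0=\frac\tau2,\qquad\epsilon=\frac{\zeta}{1000\,M^{13}}.\tag{7}$$
Define $n$ by $M^n\le1/\delta<M^{n+1}$, and put $R=1/(2\delta)$ and $\theta=\delta^{3\epsilon}/40$. We take $\delta_0$ so small that $n$ is large in terms of $\alpha,\beta,\gamma,\kappa$. In particular, $\theta\ge2^{-n}$.

Suppose that the conclusion fails. Then $A\ne\emptyset$. Let $\mu_A,\mu_B$ be the uniform probability measures on $A$ and $B$.

**Step 1: a large oscillatory integral.** Fix $c\in\operatorname{spt}\nu$. There is $G\subset A\times B$ with $|G|\ge\delta^\epsilon|A||B|$ and $|\pi_c(G)|_\delta<\delta^{-\epsilon}|A|$. By Cauchy–Schwarz, at least
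$$|G|^2/|\pi_c(G)|_\delta\ge\delta^{3\epsilon}|A||B|^2$$
quadruples $(a,a',b,b')\in A^2\times B^2$ satisfy $|a-a'+c(b-b')|\le\delta$.

The Fejér kernel
$$\int_{-1}^1(1-|z|)\,e(tz)\,dz=\Big(\frac{\sin\pi t}{\pi t}\Big)^2$$
is non-negative, and is at least $2/5$ for $|t|\le\frac12$. Substitute $t=R(a-a'+c(b-b'))$ and average over all quadruples. The resulting integrand is even and non-negative, so
$$\int_0^1|\widehat{\mu_A}(Rz)|^2\,|\widehat{\mu_B}(Rcz)|^2\,dz\ge\frac{\delta^{3\epsilon}}{5|A|}.\tag{8}$$

Let $\lambda$ be the measure on $[0,1]$ with density
$$|A|\,|\widehat{\mu_A}(Rz)|^2=\frac1{|A|}\sum_{a,a'\in A}\cos\frac{\pi(a-a')z}{\delta}.$$
Since $A\subset\delta\mathbb Z$, this is a probability measure. Its density is at most $|A|\le\delta^{-\alpha}$. Put
$$f(x,y,z)=\operatorname{Re}\Big(e(Rxyz)\,\overline{\widehat{\mu_B}(Ryz)}\Big),$$
so that $|f|\le1$. Multiplying (8) by $|A|$ and integrating in $c$ gives
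$$\iiint f(x,y,z)\,d\mu_B(x)\,d\nu(y)\,d\lambda(z)\ge8\theta.$$

**Step 2: passing to trees.** Apply Lemma 1 to $\mu_B$ and the function $x\mapsto\iint f\,d\nu\,d\lambda$. It lets us replace $\mu_B$, as the measure of integration, by the uniform measure on an $I$-tree $X$, keeping the integral at least $4\theta$. With $f$ unchanged, replace $\nu$ by a $J$-tree $Y$ and then $\lambda$ by a $K$-tree $Z$ in the same way. We obtain
$$\theta\le\mathbb E_{x\in X,\,y\in Y,\,z\in Z}\,f(x,y,z)\le\mathbb E_{y\in Y,\,z\in Z}\big|\mathbb E_{x\in X}\,e(Rxyz)\big|.\tag{9}$$
Moreover, (1) holds for each of the pairs $(I,\mu_B)$, $(J,\nu)$ and $(K,\lambda)$. Note that $8^{-n}\ge M^{-\tau^2n}$.

If $\tau n\le s\le n$, then $\delta\le M^{-s}\le\delta^{\epsilon_0}$. Hence $\mu_B^*(M^{-s})\le M^{-\kappa s}$ and $\nu^*(M^{-s})\le M^{-\gamma s}$. Since $\tau^2n\le\tau s$, (1) gives
$$I(s)\ge(\kappa-\tau)s,\qquad J(s)\ge(\gamma-\tau)s\qquad(\tau n\le s\le n).\tag{10}$$

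At the finest scale we have
$$\mu_B^*(M^{-n})\le\frac{M+1}{|B|}\le M^{2-\beta n},\qquad\lambda^*(M^{-n})\le\delta^{-\alpha}M^{-n}\le M^{1-(1-\alpha)n}.$$
Put $F=(n+4-K)\cap[n]$, so that $|F|\ge|K|-3$. For large $n$, (1) with $s=n$ gives
$$|I|\ge(\beta-\tau)n,\qquad|F|\ge(1-\alpha-\tau)n.\tag{11}$$

**Step 3: adding scales.** Let $\sigma=\gamma-2\tau\in(0,1)$. Then (10) implies (3). Also, by (11),
$$|F|-(1-\sigma)(n-|I|)\ge(1-\alpha-\tau)n-\big((1-\gamma)(1-\beta)+3\tau\big)n=(\Delta-4\tau)n\ge4\tau n,$$
which is (4). By Lemma 4, for some $h\in\{0,1\}$ the equation $i+j+k=n+4+h$ has at least $2\zeta n^2$ solutions in $I\times J\times K$.

**Step 4: contradiction.** Lemma 3 and (9) now give
$$40^{-4}M^{-12\epsilon(n+1)}\le\theta^4\le2\rho^{\zeta n/10}\le2\exp\Big(-\frac{\zeta n}{50M^{12}}\Big).$$
By (7), $12\epsilon\ln M<\zeta/(50M^{12})$, so this is false for large $n$. Theorem 1 follows. ∎

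## 6. The sharp threshold

This section proves Theorem 2. It is the only place where we quote outside results.

**Mann's theorem** [Ma]. *Let $U,V$ be sets of non-negative integers, both containing $0$, and let $d,d'\ge0$. If $U(s)\ge ds$ and $V(s)\ge d's$ for $1\le s\le m$, then $(U+V)(m)\ge\min\{1,d+d'\}\,m$.*

This finite form follows from the usual statement about Schnirelmann densities by adjoining all integers greater than $m$ to $U$ and $V$.

**Green's removal lemma** [Gr, Theorem 1.5]. *For every $\xi>0$ there is $\xi'>0$ with the following property. Let $S_1,S_2,S_3$ be subsets of a finite abelian group $\Gamma$, and suppose that $s_1+s_2+s_3=0$ has at most $\xi'|\Gamma|^2$ solutions in $S_1\times S_2\times S_3$. Then all solutions can be destroyed by deleting at most $\xi|\Gamma|$ elements from each set.*

**Lemma 5.** *For every $\tau\in(0,1)$ there is $\zeta\in(0,1)$ with the following property. Let $\eta,\sigma\in(0,1)$ and $w=\max\{0,1-\frac{\sigma}{1-\eta}\}$. Let $I,J,F\subset[n]$ satisfy*
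$$I(s)\ge(\eta+\tau)s,\quad J(s)\ge(\sigma+\tau)s\quad(\tau n\le s\le n),\qquad|F|\ge w(n-|I|)+4\tau n.$$
*Then for some $h\in\{0,1,2\}$, at least $2\zeta n^2$ pairs $(i,j)\in I\times J$ satisfy $i+j-h\in F$.*

*Proof.* Suppose not, with $\zeta$ small in terms of $\tau$. For each $h$, apply the removal lemma in $\mathbb Z/3n\mathbb Z$ to $I$, $J$ and $-(F+h)$, with $\xi=\tau^2/10$. In total this deletes fewer than $\tau^2n$ elements from each of $I,J,F$. Keep the same names for the reduced sets. Now $F$ is disjoint from $I+J-\{0,1,2\}$, and
$$I(s)>\eta s,\quad J(s)>\sigma s\quad(\tau n\le s\le n),\qquad|F|\ge w(n-|I|)+2\tau n.\tag{12}$$

Let $a_0$ and $p$ be the largest integers in $[0,n]$ with $I(a_0)\le\eta a_0$ and $J(p)\le\sigma p$. Both are less than $\tau n$. Partition the integer interval $(a_0,n-p]$ into blocks from left to right: given $a$, choose $b\in(a,n-p]$ to minimise the density $d$ of $I$ in $Q=(a,b]$. The first density exceeds $\eta$, and by minimality the densities do not decrease. So $d>\eta$ for every block.

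Fix a block $Q=(a,b]$ and put
$$U=\{0\}\cup\{u\ge1:a+u\in I\},\qquad V=\{0\}\cup\{v\ge1:p+v\in J\}.$$
Then $U(s)\ge ds$ and $V(s)\ge\sigma s$ for $1\le s\le|Q|$. In particular $a+1\in I$ and $p+1\in J$. Hence $a+p+U+V$ lies in $I+J-\{0,1,2\}$ and avoids $F$. By Mann's theorem and $d>\eta$,
$$|F\cap(p+Q)|\le\max\{0,1-d-\sigma\}\,|Q|\le w(1-d)|Q|=w|Q\setminus I|.$$
Summing over the blocks gives $|F|\le a_0+p+w(n-|I|)$, which contradicts (12). ∎

*Proof of Theorem 2.* The hypotheses give
$$1-\alpha>(1-\beta)\max\Big\{0,\,1-\frac\gamma{1-\kappa}\Big\}.$$
Choose $\tau>0$ so small that $\eta=\kappa-2\tau$ and $\sigma=\gamma-2\tau$ are positive and, with $w$ as in Lemma 5,
$$1-\alpha-\tau\ge w(1-\beta+\tau)+4\tau.$$
Take $\zeta$ from Lemma 5 and define $M,\epsilon_0,\epsilon$ by (7). Steps 1 and 2 of Section 5 are unchanged. By (10) and (11), Lemma 5 applies and gives the conclusion of Step 3, now with $h\in\{0,1,2\}$. Step 4 is unchanged. ∎

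In [OS, Theorem 1.7], the non-concentration bounds are $\delta^{-\chi}r^\beta$ and $\delta^{-\chi}r^\gamma$ for $\delta\le r\le1$, and the conclusion has $\chi$ in place of $\epsilon$. To recover that statement, choose positive $\beta'<\beta$ and $\gamma'<\gamma$ with $\gamma'>\alpha-\beta'$. Apply Theorem 2 with $\alpha,\beta',\gamma'$ and $\kappa=\beta'$, and take $\chi=\min\{\epsilon,\epsilon_0(\beta-\beta'),\epsilon_0(\gamma-\gamma')\}$.
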